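# Keeping Bethe phantoms forever: All-time stability of detuned spin helices in Heisenberg chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin helix in the anisotropic Heisenberg chain is stationary when its wavevector $Q$ obeys the phantom condition $\Delta=\cos Q$. Away from this point, existing bounds protect it only for times that grow as a power of the inverse detuning. Here we prove that local helical order in the infinite spin-1/2 chain can survive for all times. If the phantom wavevector is an irrational multiple of $\pi$, every state that starts close to the phantom helix stays locally close to it forever, up to the phase of the helix. For almost every anisotropy, the density of defects in a detuned helix never exceeds a power of the detuning arbitrarily close to $1/3$. If the phantom wavevector is a rational multiple of $\pi$, stability fails, and the order changes on a time scale of exactly $1/|\Delta-\cos Q|$. Both results follow from a conserved number of kinks.

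---

Exact nonthermal eigenstates are usually fine-tuned. Their relevance to an experiment depends on what remains of them when the Hamiltonian or the initial state is slightly wrong.

The spin-1/2 Heisenberg chain
$$H=\sum_x\left[S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta S^z_xS^z_{x+1}\right],\qquad \Delta=\cos\gamma,\quad 0<\gamma<\pi, \tag{1}$$
offers a sharp version of this question. A transverse spin helix is stationary if its wavevector $Q$ equals the phantom value $\gamma$ [1]. Jepsen *et al.* [2] observed these phantom helices with ultracold atoms and extended them to higher dimensions and spins. They fitted the decay rate of detuned helices to a V-shaped function of $\delta=\Delta-\cos Q$, taken from a short-time expansion.

The decay has since been studied through scaling relations and numerics [3,4], solved exactly at the free-fermion point $\Delta=0$ [5], and treated by spin-wave theory at large spin [6]. A general bound for perturbed scars protects local observables up to times $|\delta|^{-1/2}$ [7]. Ref. [8] obtains $|\delta|^{-1}$ for scars with a restricted spectrum-generating algebra. None of these results controls the interacting spin-1/2 chain at arbitrarily late times.

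In this work, we settle the long-time stability of local helical order for all $|\Delta|<1$. The phantom helix is stable for all times if and only if $\gamma/\pi$ is irrational. For almost every anisotropy, the power-law lifetime of this order is therefore replaced by an infinite one. At the remaining anisotropies we prove matching upper and lower bounds of order $1/|\delta|$. Complete proofs are in the Supplementary Material.

***Helical order & the phantom condition.*** For a polar angle $0<\theta<\pi$, the helix is
$$|\psi(Q)\rangle=\bigotimes_x|\theta,Q(x-1)\rangle,\qquad |\theta,\chi\rangle=\cos\tfrac\theta2|{\uparrow}\rangle+e^{i\chi}\sin\tfrac\theta2|{\downarrow}\rangle. \tag{2}$$
We write $q=Q-\gamma$, so that $\delta\simeq q\sin\gamma$. An $r$-site piece of phantom helix with phase $\chi$ is $|\chi\rangle_r=\bigotimes_{y=0}^{r-1}|\theta,\chi+\gamma y\rangle$.

The phase is the coordinate of a broken symmetry. Even at $t=0$, a detuned helix runs through all values of $\chi$ along the chain. We therefore measure the distance from the whole family of phantom helices:
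$$D_r(\rho;x)=\min_\mu\ \tfrac12\Big\|\rho_{x,r}-\int\mu(d\chi)\,|\chi\rangle\langle\chi|_r\Big\|_1 . \tag{3}$$
Here $\rho_{x,r}$ is the reduced state of sites $x,\dots,x+r-1$, and $\mu$ runs over probability measures. We write $D_r(t)$ for the spatial average at time $t$.

Any $r$-site observable $A$ that is invariant under rotations about $S^z$ differs from its phantom value by at most $2\|A\|D_r$. Examples are the spin current and the correlator $\langle S^-_xS^+_{x+y}\rangle$, whose phantom value is $\frac14\sin^2\theta\,e^{i\gamma y}$. Thus $D_r$ controls the pitch, handedness, polar angle and local amplitude of the helix.

***A conserved number of kinks.*** Imagine measuring the spins one by one from the left. At each site we ask whether the spin points along the expected direction $|\theta,\varphi_x\rangle$. If it does, we record $\omega_x=0$ and advance the expected phase by $\gamma$. If it does not, we record a kink, $\omega_x=1$, and move the phase back by $\gamma$:
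$$\varphi_1=0,\qquad \varphi_{x+1}=\varphi_x+\gamma(1-2\omega_x). \tag{4}$$

The possible records label an orthonormal basis of product states. In this basis the Hamiltonian is again a Heisenberg chain, and the phantom helix is its ferromagnetic vacuum. The number of kinks plays the role of the magnon number and is conserved in the bulk. A block without kinks is a perfect piece of helix. Hence
$$D_r(t)^2\le r\,\kappa\qquad\text{for all }t, \tag{5}$$
where $\kappa$ is the kink density of the *initial* state.

This construction has several precursors. Helices with kinks go back to Baxter [9], and Zhang, Klümper and Popkov showed that they span invariant subspaces of open chains [10]. An orthonormal kink basis and its winding charge are known at $\Delta=0$ [5,11], and duality operators are known at rational $\gamma/\pi$ [12]. Our change of basis is a product of Lax operators of the cyclic type [13], and similar site-by-site bases occur for the $q$-Onsager algebra [14]. We need a unitary version valid for every $\gamma$ and $\theta$, and we derive it directly. The new results are the stability and decay theorems drawn from it.

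***Stability at irrational pitch.*** In a detuned helix, the actual phase slowly drifts away from the expected one until the measurement records a kink. Each kink shifts the expected phase by $2\gamma$. If $\gamma/\pi$ is close to a reduced fraction $k/m$, a burst of fewer than $m$ kinks realigns the two phases to within about $1/m$. A long stretch without kinks then follows. This argument gives
$$D_r(t)^2\le r\left(\frac{45}{m}+2m|q|^{2/3}\right)\qquad\text{for all }t,\quad\text{whenever }\left|\frac\gamma\pi-\frac km\right|\le\frac2{m^2}. \tag{6}$$

An irrational $\gamma/\pi$ has such approximants with arbitrarily large $m$, so the bound tends to zero with the detuning. If $\gamma/\pi$ is a quadratic irrational, we can choose $m\sim|q|^{-1/3}$. The helix then keeps its spin current, and its correlations over distances $r\ll|\delta|^{-1/3}$, at all times. Stability also holds against arbitrary small errors of preparation, including mixed and entangled ones.

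***Decay at rational pitch.*** For $\gamma=\pi k/m$ the expected phase can be corrected only in steps of $2\pi/m$. The kink density then depends on the phase of the helix, and a detuned helix carries a conserved density wave of kinks.

We may count kinks relative to any polar angle $\vartheta$, and each choice gives a different conservation law. On a helix with polar angle $\theta$, the corresponding density wave travels with velocity
$$u=-\tfrac12\sin\gamma\,(\cos\theta+\cos\vartheta). \tag{7}$$
If the state remained a local helix, its phase pattern would have to travel with all of these velocities at once. The state must therefore depart from the helix within a time of order $1/|q|$. We also show that it cannot depart sooner.

The contrast drops by a finite amount within the same time. This proves that at every rational pitch the initial decay rate is at least proportional to $|\delta|$, as in the fit of Ref. [2].

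***Discussion and outlook.*** Sensitivity to the rationality of $\gamma/\pi$ is familiar from the Drude weight [15], from domain-wall melting [16], and from charges that break spin-rotation symmetry [17]. Here it decides whether a far-from-equilibrium product state is stable. Equation (6) also connects the two cases: at a rational pitch with large denominator $m$, the limiting value of $D_r^2$ at small detuning is at most $45r/m$.

The results have three limitations. First, they concern the integrable spin-1/2 chain, and we make no claim for higher spins or dimensions. Second, they do not protect the absolute phase of the helix. The ensemble-averaged contrast may decay at irrational pitch even though the local order survives, so an experiment should measure spin correlations or the spin current. Third, we have not optimized the constants, and we do not know whether the exponent $1/3$ is optimal. In a finite chain, the bounds apply until signals from the ends arrive.

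---

# Supplementary material

## Stability and decay of spin helices in the infinite chain

In this section we state the results precisely and prove them.

### A. Model and spin-helix states

Let $\rho(t)$ be the evolution under Eq. (1) of a state $\rho$ of the infinite chain, and let
$$D_r(t)=\limsup_{N\to\infty}\frac1N\sum_{x=1}^N D_r(\rho(t);x).$$
For the initial state $\psi(Q)$, a translation by one site equals a global rotation by $Q$ about $S^z$. This remains true at all times, so $D_r(\rho(t);x)$ does not depend on $x$. Neither does the contrast $\mathcal C(t)=|\langle S^+_x\rangle_t|/|\langle S^+_x\rangle_0|$.

We use two standard results.

*Lieb–Robinson bound* [18]. Restrict the Hamiltonian and the initial state to sites $1,\dots,N$, and add a field of strength at most 1 on site 1. For an $r$-site block at distance at least $d$ from both ends, this changes the reduced state at time $t$ by at most $C_re^{v|t|-d}$ in trace norm. The velocity $v$ is an absolute constant.

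*Quantum de Finetti theorem* [19]. A permutation-invariant state of infinitely many qubits is a mixture of states $\sigma\otimes\sigma\otimes\cdots$.

We call a positive integer $m$ *admissible* if $|\gamma/\pi-k/m|\le2/m^2$ for some $k$ coprime to $m$.

### B. Statement of results

**Theorem 1 (detuned helices).** *Let $m$ be admissible. For the initial state $\psi(Q)$ and all $r$ and $t$,*
$$D_r(t)^2\le r\left(45/m+2m|q|^{2/3}\right).$$

**Theorem 2 (arbitrary initial states).** *There is an absolute constant $C$ such that, for every admissible $m$, every initial state, and all $r$ and $t$,*
$$D_r(t)^2\le r\left(2D_{m^3}(0)+C/m\right).$$

**Theorem 3 (rational pitch).** *Let $\gamma=\pi k/m$ with $k,m$ coprime, and let $\tau>0$. For the initial state $\psi(\gamma+q)$ with $q\ne0$, put $\bar D_r=\sup_{0\le t\le\tau/|q|}D_r(t)$. Then*

*(i) $\limsup_{q\to0}\bar D_r\le C\sqrt{rm}\;\tau$, with an absolute constant $C$;*

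*(ii) $\liminf_{q\to0}\bar D_2>0$;*

*(iii) $\limsup_{q\to0}\ \inf_{0\le t\le\tau/|q|}\mathcal C(t)<1$.*

*Remarks.* Call the phantom helix *stable* if for every $r$ and $\varepsilon>0$ there are $R$ and $\varepsilon'>0$ such that $D_R(0)\le\varepsilon'$ implies $\sup_tD_r(t)\le\varepsilon$. Continued-fraction denominators of $\gamma/\pi$ are admissible, so Theorem 2 gives stability for irrational $\gamma/\pi$. Detuned helices have $D_R(0)\to0$ as $q\to0$ for every $R$, so Theorem 3(ii) rules out stability for rational $\gamma/\pi$.

To obtain a rate, let $m$ be the largest continued-fraction denominator of $\gamma/\pi$ not exceeding $|q|^{-1/3}$. If the partial quotients are bounded, Theorem 1 gives
$$\sup_tD_r(t)^2\le C_\gamma\, r\,|q|^{1/3}.$$
For almost every $\gamma$, consecutive denominators obey $m'\le C_{\gamma,\epsilon}m^{1+\epsilon}$ [20], and any exponent below $1/3$ is allowed.

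One may instead fix $Q$ and perturb the anisotropy. A denominator $m\le|q|^{-1/3}$ of $Q/\pi$ is admissible, because $1/m^2+|q|/\pi\le2/m^2$. The same rates then hold, with the arithmetic condition placed on $Q$ and none on $\Delta$.

### C. The kink representation

Fix a reference angle $\vartheta\in(0,\pi)$ and put
$$c=\cos\tfrac\vartheta2,\qquad s=\sin\tfrac\vartheta2,\qquad \zeta=e^{i\gamma},\qquad M=\begin{pmatrix}c&s\\ s&-c\end{pmatrix}.$$
Label ${\uparrow},{\downarrow}$ by $a=0,1$. With $\varphi_x$ as in Eq. (4), define a $2^N\times2^N$ matrix by
$$\mathcal U_{a,\omega}=\prod_{x=1}^NM_{a_x\omega_x}\,e^{ia_x\varphi_x}. \tag{S1}$$
Its columns are product states. Two different columns have orthogonal factors at the first site where their labels differ, since both use the same $\varphi_x$ there. Hence $\mathcal U$ is unitary. For $\vartheta=\theta$ its columns form the basis described in the main text.

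Let $h_x$ be the bond term of Eq. (1) minus $\Delta/4$. We also define a bond term $\tilde h_x$ acting on the labels $\omega_x,\omega_{x+1}$. Both vanish on $00$ and $11$. In the basis $(01,10)$ they are
$$h=\frac12\begin{pmatrix}-\Delta&1\\1&-\Delta\end{pmatrix},\qquad \tilde h=\frac12\begin{pmatrix}-\Delta&\bar\zeta\\ \zeta&-\Delta\end{pmatrix}.$$

**Lemma 1 (duality).** *Let $B=\frac12\sin\gamma\sin\vartheta$ and $K_N=\sum_{x=1}^{N-1}h_x-BS^y_1$. Then*
$$\mathcal U^\dagger K_N\,\mathcal U=\sum_{x=1}^{N-1}\tilde h_x+BS^y_N. \tag{S2}$$

*Proof.* The two factors of Eq. (S1) on a bond multiply to $e^{i\varphi_x(a+a')}U_{aa',\omega\omega'}$, where
$$U_{aa',\omega\omega'}=M_{a\omega}M_{a'\omega'}\,\zeta^{(1-2\omega)a'}.$$
The prefactor depends on $a,a'$ only through their sum. The factors on later sites depend on $\omega,\omega'$ only through their sum. Both sums are conserved by the respective bond terms, so it suffices to study $U$. In the order $00,01,10,11$,
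$$U=\begin{pmatrix}c^2&cs&cs&s^2\\ cs\zeta&-c^2\zeta&s^2\bar\zeta&-cs\bar\zeta\\ cs&s^2&-c^2&-cs\\ s^2\zeta&-cs\zeta&-cs\bar\zeta&c^2\bar\zeta\end{pmatrix}.$$
Put $\lambda=\frac i2\sin\gamma$, so that $\zeta-\Delta=\Delta-\bar\zeta=2\lambda$. Multiplying the matrices gives
$$hU-U\tilde h=\lambda cs\begin{pmatrix}0&-1&1&0\\-\zeta&0&0&-\bar\zeta\\1&0&0&1\\0&-\zeta&\bar\zeta&0\end{pmatrix}.$$
The entries on the right equal $(g_{a\omega}-g_{a'\omega'})U_{aa',\omega\omega'}$, where $g_{a\omega}=\lambda(1-\delta_{a\omega})$. Summing over bonds, the terms telescope:
$$\sum_x(h_x\mathcal U-\mathcal U\tilde h_x)_{a,\omega}=(g_{a_1\omega_1}-g_{a_N\omega_N})\,\mathcal U_{a,\omega}. \tag{S3}$$

The matrix with entries $g_{a\omega}M_{a\omega}$ is $\lambda s\sigma^x$. Since $M^2=1$ and $\sigma^xM=s-ic\sigma^y$,
$$\lambda s\sigma^x=(\lambda s^2+BS^y)M=M(\lambda s^2-BS^y).$$
In Eq. (S1), $a_1$ enters only through $M_{a_1\omega_1}$, because $\varphi_1=0$. Likewise $\omega_N$ enters only through $M_{a_N\omega_N}$. The right side of Eq. (S3) is therefore $BS^y_1\,\mathcal U+B\,\mathcal U S^y_N$. $\blacksquare$

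Let $n_x$ be the operator with eigenvalue $\omega_x$ in the kink basis. By Eq. (S2), evolution under $K_N$ gives
$$\dot n_x=J_{x-1}-J_x,\qquad J_x=\tfrac i2\big(\zeta|10\rangle\langle01|-\bar\zeta|01\rangle\langle10|\big)_{x,x+1}, \tag{S4}$$
where the kets refer to kink labels. At the ends, $J_0=0$ and $J_N$ is replaced by an operator of norm $B/2\le1/4$. In the bulk, $\pm J_x\le\frac12(n_x+n_{x+1})$.

We will repeatedly condition on the record to the left of a block. The labels $\omega_1,\dots,\omega_{x-1}$ are outcomes of measurements on sites $1,\dots,x-1$. The state of a block starting at $x$ thus splits into positive parts,
$$\rho_{x,r}=\sum_\varphi\rho_\varphi,$$
labelled by the incoming phase $\varphi=\varphi_x$. Let $O$ be a function of the $n_y$ in the block, or a sum of currents $J_y$ on its bonds. Then $\langle O\rangle=\sum_\varphi\operatorname{Tr}\rho_\varphi O^\varphi$, where $O^\varphi$ acts on the block alone and is built from Eq. (S1) with initial phase $\varphi$. For the currents this holds because $J_y$ conserves $\omega_y+\omega_{y+1}$, and so leaves the basis on later sites unchanged.

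**Lemma 2 (few kinks imply helical order).** *Take $\vartheta=\theta$. Every state $\sigma$ of $N$ sites obeys*
$$D_r(\sigma;x)^2\le\sum_{y=x}^{x+r-1}\langle n_y\rangle_\sigma. \tag{S5}$$
*For the infinite chain, Eq. (5) holds with $\kappa=\limsup_N N^{-1}\sum_{x=1}^N\langle n_x\rangle_{t=0}$.*

*Proof.* Let $p_\varphi=\operatorname{Tr}\sigma_\varphi$ and $f_\varphi=\langle\varphi|\sigma_\varphi|\varphi\rangle_r/p_\varphi$. The probability of at least one kink in the block is $\sum_\varphi p_\varphi(1-f_\varphi)$, and it is bounded by the right side of Eq. (S5). The trace distance between $\sigma_\varphi/p_\varphi$ and the pure state $|\varphi\rangle_r$ is at most $\sqrt{1-f_\varphi}$. Take $\mu=\sum_\varphi p_\varphi\delta_\varphi$ in Eq. (3). Concavity of the square root gives Eq. (S5).

Now evolve the first $N$ sites with $K_N$. By Eq. (S4), the mean number of kinks grows by at most $|t|/4$. Average Eq. (S5) over $x$ and apply the Cauchy–Schwarz inequality. At fixed $t$, the Lieb–Robinson bound shows that passing to the infinite chain changes the average of $D_r$ by $O(1/N)$. Letting $N\to\infty$ gives Eq. (5). $\blacksquare$

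### D. Stability for all times

Take $\vartheta=\theta$ and measure the kinks in $\psi(Q)$. Let $j_x=\sum_{y<x}\omega_y$ be the number of kinks before site $x$; we call it the index. Given the earlier outcomes, a kink occurs at $x$ with probability
$$\sin^2\theta\,\sin^2(\beta_x/2)\le\tfrac14\operatorname{dist}(\beta_x,2\pi\mathbb Z)^2,\qquad \beta_x=q(x-1)+2\gamma j_x. \tag{S6}$$

We need one fact about an admissible $m$. Put $\alpha=3\pi/m$. For any real $\beta$, any $m$ consecutive integers contain a $j$ with
$$\operatorname{dist}(\beta+2\gamma j,2\pi\mathbb Z)\le\alpha. \tag{S7}$$
Indeed, the points $2\pi kj/m$ are equally spaced on the circle, so they come within $\pi/m$ of any target. Up to a common shift, the points $2\gamma j$ differ from them by at most $m|\gamma-\pi k/m|\le2\pi/m$.

*Proof of Theorem 1.* The cases $q=0$ and $|q|>1$ are trivial. Consider a window of $\ell$ sites with centre $x_c$. Call $j$ *good* if it satisfies Eq. (S7) with $\beta=q(x_c-1)$. Let $K$ be the number of kinks in the window, and let $G$ count those that occur at a good index.

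The $K$ kinks occur at $K$ consecutive values of the index. At least $\lfloor K/m\rfloor$ of these are good, so
$$K\le m(G+1). \tag{S8}$$
By Eq. (S6), each site contributes to $G$ with conditional probability at most $\frac14(\alpha+|q|\ell/2)^2$. Dividing the half-line into such windows gives
$$\kappa\le\frac m\ell+\frac{m\alpha^2}2+\frac{mq^2\ell^2}8.$$
Choose $\ell=\lceil|q|^{-2/3}\rceil\le2|q|^{-2/3}$. Since $9\pi^2/2<45$, we obtain $\kappa\le45/m+2m|q|^{2/3}$. Lemma 2 completes the proof. $\blacksquare$

*Proof of Theorem 2.* We may assume $m\ge5$. Put $R=m^3$. Let $E^\varphi$ be the projector onto records with more than $m+45R/m$ kinks in a block of $R$ sites with incoming phase $\varphi$.

In a phantom helix $|\chi\rangle_R$, define good indices by Eq. (S7) with $\beta=\chi-\varphi$. Then Eq. (S8) holds, and $G$ is stochastically dominated by a binomial variable with $R$ trials and success probability $\alpha^2/4$. The Chernoff bound gives, for all $\chi$ and $\varphi$,
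$$\langle\chi|E^\varphi|\chi\rangle_R\le\operatorname{Prob}(G\ge R\alpha^2/2)\le e^{-R\alpha^2/12}\le e^{-7m}. \tag{S9}$$

The incoming phase may be correlated with the state of the block, so we need an operator bound that is uniform in $\varphi$. The uniform average of $|\chi\rangle\langle\chi|_R$ over $\chi$ is $\sum_{n=0}^Rb_n|n\rangle\langle n|$. Here $|n\rangle$ is the normalized component of the helix with $n$ down spins, and the $b_n$ are binomial weights. Let $P$ project onto the $|n\rangle$ with $b_n\ge R^{-2}$. Then
$$\langle\chi|1-P|\chi\rangle_R\le\frac2R,\qquad P\le R^2\int\frac{d\chi}{2\pi}|\chi\rangle\langle\chi|_R .$$
With Eq. (S9), this yields $\|E^\varphi P\|^2\le\operatorname{Tr}E^\varphi P\le R^2e^{-7m}$. Hence
$$E^\varphi\le2(1-P)+2R^2e^{-7m}.$$

For a block starting at $x$ in the given initial state, it follows that
$$\sum_\varphi\operatorname{Tr}\rho_\varphi E^\varphi\le2D_R(\rho;x)+4/R+2R^2e^{-7m}.$$
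The mean number of kinks per site in the block exceeds $m/R+45/m$ by at most this amount. Divide the half-line into blocks and average over the $R$ possible offsets. This gives $\kappa\le2D_R(0)+C/m$, and Lemma 2 applies. $\blacksquare$

### E. Decay at rational pitch

From now on $\gamma=\pi k/m$ with $k,m$ coprime, so $m\ge2$.

*Proof of Theorem 3(i).* Take $\vartheta=\theta$. In $\psi(Q)$, the $K$ kinks among the first $y$ sites occur at indices $0,\dots,K-1$. At least $K/m$ of these are multiples of $m$, where $\beta_x\equiv q(x-1)$ modulo $2\pi$. Equation (S6) gives
$$\sum_{x\le y}\langle n_x\rangle_0\le mq^2y^3/12.$$

Put $\ell=\tau/|q|$, with $q$ so small that $\ell\ge r+1$, and let $W=\sum_xe^{-x/\ell}n_x$. Summation by parts gives $\langle W\rangle_0\le Cmq^2\ell^3$. By Eq. (S4) and the bound on $J_x$,
$$\Big|\frac d{dt}\langle W\rangle\Big|\le\frac2\ell\langle W\rangle+e^{-N/\ell}.$$
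For large $N$, Grönwall's inequality yields $\langle W\rangle_t\le C'mq^2\ell^3$ for $0\le t\le\ell$.

At each such time, some $r$-site block starting between $(v+1)\ell$ and $(v+2)\ell$ therefore contains on average at most $C''rm\tau^2$ kinks. Apply Eq. (S5) to this block. The Lieb–Robinson error there is $O(e^{-\ell})$, which vanishes as $q\to0$. In the infinite chain $D_r$ does not depend on the block, so (i) follows. $\blacksquare$

For the converse, choose $\vartheta\notin\{\theta,\pi-\theta\}$. On a block of $R+1$ sites, let $\bar n^\varphi$ and $\bar J^\varphi$ be the averages of $n_y$ and $J_y$ over $y=1,\dots,R$.

**Lemma 3 (kink density and current of a helix).** *There are constants $\nu_0$ and $\nu_1>0$ such that, with $\nu(\beta)=\nu_0-2\nu_1\cos m\beta$ and $u$ as in Eq. (7),*
$$\big\|[\bar n^\varphi-\nu(\chi-\varphi)]\,|\chi\rangle_{R+1}\big\|+\big\|[\bar J^\varphi-u\,\nu(\chi-\varphi)]\,|\chi\rangle_{R+1}\big\|\le CR^{-1/2}. \tag{S10}$$
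*The constant $C$ depends only on $m,\theta,\vartheta$.*

*Proof.* Put $\xi=s\cos\frac\theta2$ and $\eta=c\sin\frac\theta2$. These numbers are positive and distinct. At a site where the actual and expected phases differ by $\beta$, the two outcomes have amplitudes
$$A_0(\beta)=c\cos\tfrac\theta2+s\sin\tfrac\theta2\,e^{i\beta},\qquad A_1(\beta)=\xi-\eta e^{i\beta}.$$
A kink sends $\beta$ to $\beta+2\gamma$. The mismatch is thus a Markov chain on the $m$-cycle $\beta+2\pi\mathbb Z/m$, and it advances with probability $p=|A_1|^2$. This probability lies between $\sin^2\frac{\vartheta-\theta}2>0$ and $\sin^2\frac{\vartheta+\theta}2<1$. The chain therefore mixes exponentially fast, uniformly in $\beta$.

The stationary weights are proportional to $1/p$. So the stationary kink density is $\nu=m/\sum_{\rm cycle}p^{-1}$, and each point of the cycle contributes $\nu/m$ to it. Summing the Fourier series of $1/p$, which is a Poisson kernel, gives
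$$\nu(\beta)=\frac{\xi^2-\eta^2}{\xi^{2m}-\eta^{2m}}\,\big|\xi^m-\eta^me^{im\beta}\big|^2 .$$
This has the stated form.

The records $01$ and $10$ have amplitudes $A_0(\beta)A_1(\beta)$ and $A_1(\beta)A_0(\beta+2\gamma)$. By Eq. (S4), the current at mismatch $\beta$ is
$$-p(\beta)\operatorname{Im}\big[\zeta A_0(\beta)\overline{A_0(\beta+2\gamma)}\big].$$
In the stationary average, the terms containing $e^{\pm i\beta}$ sum to zero over the cycle. What remains is
$$-\nu\sin\gamma\left(c^2\cos^2\tfrac\theta2-s^2\sin^2\tfrac\theta2\right)=u\nu .$$

Finally, let $O_y$ be $n_y$ or $J_y$, with stationary mean $\bar O$. It conserves the number of kinks on its bond, so bra and ket have the same mismatch outside that bond. For $y'\ge y+2$, the correlator $\langle O_yO_{y'}\rangle$ is therefore a product of Markov transition matrices with two bounded insertions. Mixing gives constants $C,\epsilon_0>0$ with
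$$|\langle O_y\rangle-\bar O|\le Ce^{-\epsilon_0y},\qquad |\langle O_yO_{y'}\rangle-\bar O^2|\le C\big(e^{-\epsilon_0y}+e^{-\epsilon_0(y'-y)}\big).$$
Summing over $y$ and $y'$ proves Eq. (S10). $\blacksquare$

*Proof of Theorem 3(ii).* Suppose that $\bar D_2\to0$ along a sequence $q\to0$. We may assume that $q$ has a fixed sign.

*Step 1: $\bar D_R\to0$ for every $R$.* Take any local limit of the states $\rho(t_q)$ with $0\le t_q\le\tau/|q|$, and undo the winding by $\gamma$. In the resulting state every bond has zero singlet weight, so the state is permutation invariant. By the de Finetti theorem it is a mixture of states $\sigma\otimes\sigma\otimes\cdots$.

The vanishing singlet weight forces $\sigma$ to be pure. Since $D_2=0$, we also have
$$\big\langle(S^z_1-\tfrac12\cos\theta)(S^z_2-\tfrac12\cos\theta)\big\rangle=0,$$
which forces its polar angle to be $\theta$. Every limit thus has $D_R=0$, and compactness proves the claim.

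*Step 2: local values of the kink density and current.* Fix $R$ and put
$$\varepsilon=R^{-1/2}+\bar D_{R+1}^{1/2}+R|q|^{1/2}.$$
For $0<t\le\tau/|q|$, let $\mu_t$ attain the minimum in Eq. (3) for sites $1,\dots,R+1$ of the infinite chain. For $t=0$ take $\mu_0=\delta_0$, whose error is at most $|q|R^2$. These measures do not depend on $\vartheta$.

Now evolve with $K_N$. Below, $N$ is taken large after $q$ and $R$ are fixed, and the constants in $O(\cdot)$ depend only on $m,\theta,\vartheta,\tau$. For all but a vanishing fraction of sites $x$, the block starting at $x$ is within $O(\varepsilon^2)$ of the mixture of helices $|\chi+Q(x-1)\rangle_{R+1}$ with weight $\mu_t(d\chi)$.

The incoming phase takes only $m$ values modulo $2\pi$, namely $\varphi\in\gamma(x-1)+2\pi\mathbb Z/m$. All of them give the same value $\nu(\chi+q(x-1))$ in Lemma 3. Let $\varphi_0$ be one of them and put $Y=\bar n^\varphi-\bar n^{\varphi_0}$. By Eq. (S10) and $\rho_\varphi\le\rho_{x,R+1}$,
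$$|\operatorname{Tr}\rho_\varphi Y|\le(\operatorname{Tr}\rho_\varphi Y^2)^{1/2}\le(\operatorname{Tr}\rho_{x,R+1}Y^2)^{1/2}=O(\varepsilon).$$
We may therefore replace each $\varphi$ by $\varphi_0$, and the same holds for the current. Applying Eq. (S10) once more gives
$$\langle\bar n\rangle_x=\int\mu_t(d\chi)\,\nu(\chi+q(x-1))+O(\varepsilon),\qquad \langle\bar J\rangle_x=u\,\langle\bar n\rangle_x+O(\varepsilon). \tag{S11}$$

*Step 3: transport of the phase.* Define
$$F=\frac1N\sum_xe^{-imq(x-1)}\langle n_x\rangle,\qquad I=\frac1N\sum_{x<N}e^{-imq(x-1)}\langle J_x\rangle,\qquad w(t)=\int e^{im\chi}\mu_t(d\chi).$$
Replacing $n_x$ and $J_x$ by their block averages costs $O(|q|R+R/N)$. For small $q\ne0$, the sum over $x$ selects one Fourier mode of $\nu$. Equation (S11) then gives
$$F=-\nu_1w+O(\varepsilon),\qquad I=uF+O(\varepsilon).$$
The continuity equation (S4) gives
$$\dot F=(e^{-imq}-1)I+O(1/N)=-imquF+O(|q|\varepsilon).$$
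Integrating, and using $w(0)=1$ and $\nu_1>0$, we find
$$w(t)=e^{-imqut}+O(\varepsilon),\qquad 0\le t\le\tau/|q|. \tag{S12}$$

The left side of Eq. (S12) does not depend on $\vartheta$. Two different reference angles give velocities $u_1\ne u_2$ by Eq. (7). Subtract the two equations, let $q\to0$, and then let $R\to\infty$. By Step 1, $\varepsilon\to0$ in this limit. We obtain $e^{im(u_1-u_2)t'}=1$ for all $t'\in[0,\tau]$, which is a contradiction. $\blacksquare$

*Proof of Theorem 3(iii).* The spin current is uniform along the chain, so $\langle S^z_x\rangle=\frac12\cos\theta$ at all times. For a suitable $\chi_t$, the state of each site $x$ thus has infidelity $\frac12(1-\mathcal C)\sin^2\theta$ with $|\theta,\chi_t+Q(x-1)\rangle$. Two neighbouring sites have infidelity at most $1-\mathcal C$ with the corresponding product state. That product state is within $|q|/2$ of a phantom helix. Hence
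$$D_2(t)\le\sqrt{1-\mathcal C(t)}+|q|/2,$$
and (iii) follows from (ii). $\blacksquare$
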